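\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,a4wide}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bkappa}{{\boldsymbol{\kappa}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The first truncation of the Brauer-Chen algebra]
{The first truncation of the Brauer-Chen algebra\\ as a groupoid algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} We give a short proof of Marin's structure theorem for
the first truncation of the generic Brauer-Chen algebra of a complex reflection
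group $W$. A formula on the generators identifies this truncation with the product
of the group algebra of $W$ and the algebra of a finite groupoid. Its
semisimplicity, dimension and irreducible representations are read off from this
isomorphism.

\tableofcontents

\section{Introduction}

\subsection{Context}
Brauer's diagram algebra \cite{BRAUER} contains the group algebra of the symmetric
group, and is semisimple for generic values of its parameter $\delta$
\cite{WENZL}. Cohen, Frenk and Wales \cite{CFW} extended its definition and its
generic structure theory to the Coxeter groups of type ADE. Chen \cite{CHEN} then
defined a similar algebra for every finite complex reflection group $W$. We use
the version $Br(W)$ studied by Marin in \cite{MARIN}. It has a tower of quotients
$Br_r(W)$, the truncations, starting from the group algebra $Br_0(W)$. The main
theorem of \cite{MARIN} describes $Br_1(W)$, and the purpose of this note is to
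prove that theorem more simply.

\subsection{The first truncation}
Let $\cA$ be the set of reflecting hyperplanes of $W$, and $W_H$ the pointwise
stabilizer of $H\in\cA$. The algebra $Br(W)$ depends on $\delta$ and on one scalar
$\mu_s$ for each conjugacy class of reflections $s$ (see section \ref{sect:pres}).

\begin{theorem}[{Marin \cite[Theorem 1.1]{MARIN}}]\label{thm:main}
Let $\bkappa$ be a field of characteristic $0$ containing the $\mu_s$, let
$\delta$ be an indeterminate, and define $Br_1(W)$ over $\kk=\bkappa(\delta)$.
Choose a hyperplane $H_0$ in each orbit $\cA_0\in\cA/W$, and write $N_0$ for the
normalizer of $W_0=W_{H_0}$ in $W$.
\begin{enumerate}
\item The algebra $Br_1(W)$ is semisimple.
\item Its irreducible representations that do not factor through $Br_0(W)=\kk W$
are parametrized by the pairs $(\cA_0,\theta)$, with $\cA_0\in\cA/W$ and $\theta$
an irreducible representation of $N_0/W_0$ over $\kk$.
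\item The representation attached to $(\cA_0,\theta)$ restricts to $W$ as
$\Ind_{N_0}^W\theta$.
\item $\dim Br_1(W)=|W|+\sum_{\cA_0\in\cA/W}|\cA_0|\cdot|W|/|W_0|$.
\end{enumerate}
\end{theorem}

Indeterminate parameters $\mu_s$ are covered, by adjoining them to $\bkappa$. The
condition $\mu_s\in\bkappa$ is implicit in \cite{MARIN}, where the algebra is
called generic. Section \ref{sect:param}, which is not needed for the proof, shows
that the condition cannot simply be dropped, and determines exactly for which
parameters the conclusions hold.

\subsection{Method and earlier work}
Marin's proof constructs an action of $Br_1(W)$ on each induced module. It shows
that these modules are irreducible, by a descent lemma and an estimate of degrees
in $\delta$, then that they are distinct and exhaustive, and it ends by comparing
their dimensions with the size of a spanning set. The method comes from
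\cite{CFW}. Andreou \cite{ANDREOU} has extended it to the whole of $Br(W)$, over
fields that split the subgroups of $W$; we do not reprove this wider result.

The proof below replaces these steps by one formula. The restrictions of the
elements of $W$ to the reflecting hyperplanes form a groupoid $\cG$, with
identities $\eps_H$. We write down an element $P=\delta+T$ of $\kk\cG$ that
commutes with $W$, and send the generator $e_H$ of $Br_1(W)$ to $\eps_HP$. The
defining relations are immediate, and the invertibility of $P$ gives
\[
Br_1(W)\simeq\kk W\times\kk\cG\simeq
\kk W\times\prod_{\cA_0\in\cA/W}\Mat_{|\cA_0|}\bigl(\kk[N_0/W_0]\bigr).
\]
No module has to be proved irreducible, and no splitting field is needed. The only
results quoted are Maschke's theorem and the description of modules over a matrix
ring.

The ingredients have precedents. The element $P$ is a sandwich matrix, and the idea
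of using an invertible sandwich matrix to recover a full matrix algebra goes back
to Munn \cite{MUNN} and Brown \cite{BROWN1,BROWN2}. Liu and Luan \cite[\S1]{LL}
have recently applied it to Brauer algebras of Coxeter type. That criterion starts
from an ideal whose basis and multiplication are already known. Here we apply the
idea directly to the presentation, so that the basis is a consequence. On the
induced modules, $\eps_HP$ acts as the operator $p_H$ of \cite[\S5.2]{MARIN}. The
arrows of $\cG$ are elements of the reflection monoids of Everitt and Fountain
\cite{EF}, and the matrix form of a groupoid algebra is standard (see e.g.\
\cite{STEINBERG}). Lemma \ref{lem:pres} and the spanning set used in section
\ref{sect:proof} are from \cite{MARIN}; we include their proofs.

\section{The Brauer-Chen algebra and its first truncation}\label{sect:pres}

\subsection{Definitions}
Let $\cR$ be the set of (pseudo-)reflections of $W$, and let $s\mapsto\mu_s$ be
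constant on conjugacy classes. For $H,K\in\cA$ define $\phi_{H,K}\in\kk W$ by
\[
\phi_{H,H}=\delta,\qquad
\phi_{H,K}=\sum_{s\in\cR,\ s(K)=H}\mu_s\,s\quad\text{if }H\neq K .
\]
Two distinct hyperplanes $H,K\in\cA$ are \emph{transverse} if no third element of
$\cA$ contains $H\cap K$. The algebra $Br(W)$ is generated by $\kk W$ and elements
$e_H$, $H\in\cA$, subject to
\begin{gather}
we_H=e_{w(H)}w\quad(w\in W),\qquad ue_H=e_H\quad(u\in W_H),\label{eq:R1}\\
e_He_K=\phi_{H,K}\,e_K\label{eq:R2}
\end{gather}
where \eqref{eq:R2} is imposed when $H,K$ are not transverse (this includes
$H=K$), and to $e_He_K=e_Ke_H$ when they are transverse. The right-handed relations
$e_Hu=e_H$ and $e_He_K=e_H\phi_{H,K}$, also listed in \cite{MARIN}, follow by
\eqref{eq:R1}.

The quotient of $Br(W)$ by all the $e_H$ is $Br_0(W)=\kk W$. The quotient by the
two-sided ideal generated by the $e_He_K$, with $H,K$ transverse, is
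$Br_1(W)$.\footnote{In \cite{MARIN} this ideal is introduced as the left ideal
generated by these products, which is the same. Indeed
$e_He_Kw=we_{w^{-1}(H)}e_{w^{-1}(K)}$, and $e_He_Ke_L$ equals $e_Le_He_K$ if $L$ is
transverse to both $H$ and $K$, and lies in $e_He_K\,\kk W$ otherwise.}

\subsection{A presentation of $Br_1(W)$}

\begin{lemma}\label{lem:pres}
The algebra $Br_1(W)$ is presented over $\kk W$ by the relations \eqref{eq:R1} and
\eqref{eq:R2}, the latter now imposed for all $H,K\in\cA$.
\end{lemma}

\begin{proof}
It suffices to show that $\phi_{H,K}=0$ for transverse $H,K$. Suppose that
$s(K)=H\neq K$ with $s\in\cR$, and let $L=\Ker(s-1)$. As $s(L)=L$, we have
$L\neq H,K$. The codimension $2$ subspace $K\cap L$ is fixed by $s$, so it lies in
$H$, and therefore equals $H\cap K$. Thus $L\supset H\cap K$, and $H,K$ are not
transverse.
\end{proof}

\section{The groupoid of reflecting hyperplanes}

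\subsection{The algebra $\kk\cG$}
Let $\cG$ be the set of the restricted maps $w|_H:H\to w(H)$, for $w\in W$ and
$H\in\cA$. Those with source $H$ correspond bijectively to the cosets $wW_H$, so
\begin{equation}\label{eq:card}
|\cG|=\sum_{H\in\cA}|W|/|W_H| .
\end{equation}
The algebra $\kk\cG$ has basis $\cG$. The product $gg'$ is $g\circ g'$ if the
target of $g'$ is the source of $g$, and is $0$ otherwise. The identity maps
$\eps_H=1|_H$ are orthogonal idempotents with sum $1$. Setting
$\bar w=\sum_{H\in\cA}w|_H$ defines an algebra morphism $\kk W\to\kk\cG$,
$a\mapsto\bar a$, and
\begin{equation}\label{eq:eps}
\bar w\,\eps_H=w|_H=\eps_{w(H)}\,\bar w\quad(w\in W),\qquad
\bar u\,\eps_H=\eps_H\quad(u\in W_H).
\end{equation}

\subsection{The element $P$}
Put
\[
P=\delta+T,\qquad
T=\sum_{\substack{s\in\cR,\ K\in\cA\\ s(K)\neq K}}\mu_s\,s|_K\ \in\ \bkappa\cG .
\]

\begin{lemma}\label{lem:P}
The element $P$ commutes with every $\bar w$, satisfies
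$\eps_HP\eps_K=\bar\phi_{H,K}\,\eps_K$ for all $H,K\in\cA$, and is invertible in
$\kk\cG$.
\end{lemma}

\begin{proof}
Conjugation by $\bar w$ sends $s|_K$ to $(wsw^{-1})|_{w(K)}$, so it permutes the
terms of $T$. The product $\eps_HP\eps_K$ keeps the terms of $P$ with source $K$
and target $H$, which gives the formula. Finally, multiplication by $T$ has its
matrix over $\bkappa$ in the basis $\cG$. So the determinant of multiplication by
$\delta+T$ is a monic polynomial in $\bkappa[\delta]$, and is not zero.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

\begin{proposition}\label{prop:iso}
There is an isomorphism of algebras
\[
\Phi:Br_1(W)\longrightarrow\kk W\times\kk\cG,\qquad
w\mapsto(w,\bar w),\qquad e_H\mapsto(0,\eps_HP).
\]
\end{proposition}

\begin{proof}
We check the relations of Lemma \ref{lem:pres}; they are trivial in the first
factor. In the second, \eqref{eq:R1} follows from \eqref{eq:eps} because $P$
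commutes with $\bar w$, and \eqref{eq:R2} is the identity
$\eps_HP\eps_K=\bar\phi_{H,K}\eps_K$ multiplied on the right by $P$. So $\Phi$ is
an algebra morphism.

Define a linear map $\Psi:\kk W\times\kk\cG\to Br_1(W)$ by $\Psi(w,0)=w$ and
$\Psi(0,w|_H)=we_H$. This makes sense because $we_H$ depends only on $H$ and
$wW_H$. The map $\Psi$ is onto: in a word in the generators, \eqref{eq:R1} moves
the elements of $W$ to the left, and \eqref{eq:R2} shortens any product of two or
more of the $e_H$. By \eqref{eq:eps},
\begin{equation}\label{eq:comp}
\Phi\Psi(a,c)=(a,\ \bar a+cP).
\end{equation}
Since $P$ is invertible, $\Phi\Psi$ is bijective. Hence the surjection $\Psi$ is
bijective, and so is $\Phi$.
\end{proof}

Together with \eqref{eq:card}, this proves (4).

Fix an orbit $\cA_0$. The group $N_0$ is the setwise stabilizer of $H_0$, because
$wW_0w^{-1}=W_{w(H_0)}$ and $H_0$ is the fixed space of $W_0$. So the arrows
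$H_0\to H_0$ of $\cG$ form the group $N_0/W_0$. Choose an arrow $g_H:H_0\to H$ for
each $H\in\cA_0$, with $g_{H_0}=\eps_{H_0}$. For $H,K\in\cA_0$, an arrow $K\to H$
is uniquely of the form $g_H\gamma g_K^{-1}$ with $\gamma\in N_0/W_0$, and these
arrows multiply like the elementary matrices $\gamma E_{H,K}$. No arrow joins two
different orbits, so
\[
\kk\cG\simeq\prod_{\cA_0\in\cA/W}\Mat_{|\cA_0|}\bigl(\kk[N_0/W_0]\bigr).
\]
Maschke's theorem now gives (1).

The projection $Br_1(W)\to Br_0(W)$ is the first component of $\Phi$. So the simple
modules that do not factor through it are those of $\kk\cG$, namely the column
modules $M=\theta^{\cA_0}$, one for each pair $(\cA_0,\theta)$. This is (2).

Finally $M=\bigoplus_{H\in\cA_0}\eps_HM$, and by \eqref{eq:eps} an element $w\in W$
maps $\eps_HM$ onto $\eps_{w(H)}M$. Thus $W$ permutes the summands transitively.
The stabilizer of $\eps_{H_0}M$ is $N_0$, and $n\in N_0$ acts on this summand as
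$n|_{H_0}$, that is, through $\theta$. Hence $M\simeq\Ind_{N_0}^W\theta$ as a
$\kk W$-module, which is (3). \qed

\section{Other parameters and examples}\label{sect:param}

\subsection{Arbitrary parameters}
The assumption on $\delta$ and the $\mu_s$ served only to invert $P$. This is also
a necessary condition.

\begin{proposition}\label{prop:param}
Let $\kk$ be any field of characteristic $0$ and let $\delta,\mu_s\in\kk$. Then
statement {\rm(4)} of Theorem \ref{thm:main} holds. If $P$ is invertible in
$\kk\cG$, so do {\rm(1)--(3)}. Otherwise $Br_1(W)$ is not semisimple.
\end{proposition}

\begin{proof}
Lemma \ref{lem:pres}, the maps $\Phi$ and $\Psi$, the surjectivity of $\Psi$ and
\eqref{eq:comp} are valid over any commutative ring. Work first over $\kk[x]$, with
$x$ in place of $\delta$. The monic polynomial $x+T$ is not a zero divisor, so
$\Phi\Psi$ is injective. Hence $\Psi$ is bijective and $\Phi$ is injective. Applying
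$\Phi$ to both sides, we see that
\[
\Psi(0,c)\,\Psi(0,c')=\Psi(0,cPc').
\]
The presentation commutes with base change, so this identity and the bijectivity of
$\Psi$ persist under $x\mapsto\delta$. This gives (4). If $P$ is invertible, section
\ref{sect:proof} applies unchanged. If it is not, then
$\Ker\Phi=\{\Psi(0,c)\mid cP=0\}$ is a nonzero ideal of square zero.
\end{proof}

\subsection{Example: $\mathfrak S_3$}
There are three hyperplanes, $N_0=W_0$, and exactly one reflection maps a given
hyperplane to a given other one. So $\kk\cG=\Mat_3(\kk)$, and $P$ has $\delta$ on
the diagonal and the single parameter $\mu$ elsewhere. Its determinant is
$(\delta-\mu)^2(\delta+2\mu)$. For $\mu=1$ we recover the exceptional values
$\delta=1,-2$ of the Brauer algebra on three strands. The choice $\mu=\delta$ shows
that Theorem \ref{thm:main} fails if the $\mu_s$ are allowed to be arbitrary
elements of $\bkappa(\delta)$.

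\subsection{Example: $G(e,e,3)$}
This group has order $6e^2$ and a single orbit of $3e$ hyperplanes, with $|W_0|=2$,
so $|N_0/W_0|=e$. For $H_0=\{z_1=z_2\}$, the matrices
$\mathrm{diag}(\zeta,\zeta,\zeta^{-2})$ with $\zeta^e=1$ have distinct restrictions
to $H_0$, so $N_0/W_0$ is cyclic. In the generic case we get
\[
Br_1(W)\simeq\kk W\times\Mat_{3e}\bigl(\kk[\mathbb Z/e\mathbb Z]\bigr),
\]
of dimension $6e^2+9e^3$, in agreement with \cite[\S7.2]{MARIN}.

\end{document}
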